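\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fJ}{\mathfrak J}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ext}{Ext}
\numberwithin{equation}{section}

\begin{document}

\title{On factorizations in noetherian local domains with a given completion}
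\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-dimensional noetherian local domain has finite elasticity if its completion is a domain, and otherwise its non-zero non-units are products of boundedly many atoms. We determine what becomes of this alternative in arbitrary dimension. Let $T$ be the completion of a noetherian local domain of positive dimension. We prove that minimal factorization lengths are bounded in every noetherian local domain with completion $T$ if and only if $T$ has a non-zero associated prime of dimension one. All these domains are locally tame and have finite catenary degree, whatever their conductors and class groups are. We also prove that $T$ is the completion of a domain with finite elasticity if and only if $T$ has no such prime and its punctured spectrum is connected. This happens precisely when minimal lengths are unbounded in every domain with completion $T$.
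\end{abstract}

\maketitle

\section{Introduction} \label{1}

In a noetherian domain every non-zero non-unit is a product of atoms, but in general in many different ways. Invariants such as elasticities, catenary degrees and tame degrees measure how far these factorizations can be apart. A long-term goal, formulated as Problem A in \cite{Ge-Zh20}, is to characterize their finiteness in algebraic terms. The general criteria known in higher dimension require a non-zero conductor together with finiteness conditions on class groups (\cite{Ge-HK06, Ge-Ha08b, Ka16}). For finitely generated domains, finite elasticity was characterized by Kainrath \cite{Ka05}.

Two invariants are central for us. The {\it elasticity} $\rho(R)$ of a domain $R$ is the supremum of all $m/n$ such that a product of $m$ atoms equals a product of $n$ atoms. By $\Lambda(R)$ we denote the least $N\in\N\cup\{\infty\}$ such that every non-zero non-unit is a product of at most $N$ atoms. They cannot both be finite. The finiteness of $\Lambda(R)$ is a strong property. For a noetherian domain it implies local tameness and the finiteness of the catenary degree, and it is equivalent to all ultrapowers being atomic (see \cite{Wi23} for factorizations in ultraproducts).

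If $R$ is noetherian, local and one-dimensional, then the finiteness of both invariants is decided by the completion $T$ of $R$:
\begin{itemize}
\item $\rho(R)<\infty$ if and only if $T$ is a domain (\cite{An-An92, HK95}).
\item $\Lambda(R)<\infty$ if and only if $T$ is not a domain (by the first item and Hassler's result \cite[Corollary 3.7]{Ha02}).
\end{itemize}
Geroldinger and Roitman \cite{Ge-Ro20} extended the alternative between $\rho(R)<\infty$ and $\Lambda(R)<\infty$ to strongly primary domains, which are again one-dimensional. In arbitrary dimension, Lech \cite{Le86} characterized the completions of domains, and Heitmann \cite{He93} the completions of factorial domains. To our knowledge it has remained open which complete local rings are completions of domains with finite elasticity, which ones force $\Lambda(R)$ to be finite, and even whether $\Lambda(R)$ can be finite for a noetherian domain of dimension greater than one.

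We settle these questions in all dimensions and characteristics (Theorem \ref{main}). The main step shows that a single non-zero associated prime $\fP$ of $T$ with $\dim T/\fP=1$ bounds $\Lambda(R)$ (Theorem \ref{finite}). This gives locally tame domains of higher dimension for which the conductor vanishes or the class group of the integral closure is infinite (Example \ref{examples}). For unibranch domains the converse holds as well (Corollary \ref{unibranch}). We determine exactly when the completion decides the finiteness of $\Lambda(R)$, but we do not characterize local tameness for individual domains, and so we do not solve Problem A in full.

The proof of Theorem \ref{finite} uses a device from the proof of \cite[Theorem 3.7]{Ge-Ro20}: in a product of two elements, one factor is multiplied by a unit of an overring and the other by its inverse. In dimension one it suffices to do this for the powers of a single element. There is no such reduction in higher dimension, and we work with extremal factorizations of an arbitrary element instead.

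\section{Background on local domains and their completions} \label{2}

Rings are commutative, and {\it local and semilocal rings are assumed to be noetherian}. We write $\N$ for the positive integers, $\N_0=\N\cup\{0\}$, and $[1,r]=\{1,\ldots,r\}$. For a ring $S$, let $S^{\times}$ be its unit group, $S^{\bullet}$ its monoid of regular elements, and $\mathsf q(S)$ its total quotient ring. Semilocal rings are completed with respect to their Jacobson radical. Our general references are \cite{Ge-HK06} for factorization theory and \cite{Ma86, Br-Sh98} for commutative algebra.

\smallskip
\noindent
{\bf Arithmetic of domains.} Let $R$ be a noetherian domain that is not a field. For $a\in R^{\bullet}$, let $\mathsf L(a)$ be the set of all $n$ such that $a$ is a product of $n$ atoms, where $\mathsf L(a)=\{0\}$ for units. This set is finite and non-empty. We have
\[
\Lambda(R)=\sup\{\min\mathsf L(a)\mid a\in R^{\bullet}\},\quad\text{and we put}\quad \rho_k(R)=\sup\{\max\mathsf L(a)\mid k\in\mathsf L(a)\}.
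\]
Then $\rho_k(R)$ increases with $k$, and $\rho_k(R)\le k\rho(R)$.

We call $N\in\N$ a {\it tame bound} for an atom $u$ if every product of atoms that is divisible by $u$ has a subproduct of at most $N$ atoms which can be rewritten as a product of at most $N$ atoms including $u$. The domain is {\it locally tame} if every atom has a tame bound, and {\it globally tame} if one bound serves for all atoms. The {\it catenary degree} $\mathsf c(R)$ is the least $N\in\N_0\cup\{\infty\}$ such that any two factorizations of an element are linked, up to order and units, by steps that replace at most $N$ atoms by at most $N$ atoms. Global tameness implies that $\rho(R)$ and $\mathsf c(R)$ are finite (\cite[Theorem 1.6.6]{Ge-HK06}).

The next lemma is proved as in dimension one (compare \cite[Proposition 3.2 and Theorem 3.9]{Ge-Ro20}).

\begin{lemma} \label{consequences}
If $\Lambda=\Lambda(R)$ is finite, then $R$ is locally tame, $\mathsf c(R)\le\Lambda+1$, and $\rho_{\Lambda}(R)=\infty$.
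\end{lemma}

\begin{proof}
Let $u$ be an atom. Since $R$ is noetherian, there is an $\omega\in\N$ such that every product divisible by $u$ has a subproduct $b$ with at most $\omega$ factors that is divisible by $u$ (\cite[Theorem 4.2]{Ge-Ha08a}). Factoring $b/u$ into at most $\Lambda$ atoms, we see that $\max\{\omega,\Lambda+1\}$ is a tame bound for $u$.

Any $\Lambda+1$ atoms in a factorization can be replaced by at most $\Lambda$ atoms. Thus every factorization is linked to one of length at most $\Lambda$, and two of these are linked by a single step. Finally, $\mathsf L(u^n)$ contains $n$ and a number not exceeding $\Lambda$, so $\rho_{\Lambda}(R)\ge n$ for all $n\in\N$.
\end{proof}

\smallskip
\noindent
{\bf Completions and global transforms.} For the rest of the paper, $(R,\fm)$ is a local domain of positive dimension, $K$ is its quotient field, and $(T,\fM)$ is its completion. By the {\it dimension} of a prime $\fP$ of $T$ we mean $\dim T/\fP$. The {\it punctured spectrum} of $T$ is the space of its non-maximal primes. By faithful flatness we have $R^{\bullet}\subseteq T^{\bullet}$, and $K\cap T=R$ in $\mathsf q(T)$. In particular, $\fP\cap R=(0)$ for all $\fP\in\Ass T$, and $\fM\notin\Ass T$. We use the following two results.
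\begin{itemize}
\item (Lech \cite{Le86}) A complete local ring of positive depth, in which the non-zero elements of the prime ring are regular, is the completion of a local domain.
\item (Heitmann \cite{He93}) If in addition its depth is at least two, then it is the completion of a factorial local domain.
\end{itemize}
The {\it global transforms} of $R$ and $T$ are the rings
\[
R^g=\bigcup_{n\ge1}(R:_K\fm^n)\qquad\text{and}\qquad T^g=\bigcup_{n\ge1}(T:_{\mathsf q(T)}\fM^n).
\]
Flatness gives $T^g=R^gT\cong R^g\otimes_RT$. Moreover, $T^g$ is the ring of global sections of the punctured spectrum, $T^g/T\cong H^1_{\fM}(T)$, and $H^0_{\fM}(T^g)=H^1_{\fM}(T^g)=0$.

\begin{lemma} \label{twist}
Let $b,c\in R^{\bullet}$ and $\eta\in(T^g)^{\times}$ be such that $b\eta$ and $c\eta^{-1}$ lie in $T$. Then there are $b',c'\in R^{\bullet}$ with
\[
b'c'=bc,\qquad b'\in b\eta T^{\times},\qquad c'\in c\eta^{-1}T^{\times}.
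\]
\end{lemma}

\begin{proof}
Write $\eta=\sum_iy_it_i$ with $y_i\in R^g$ and $t_i\in T$. Since $y_i\eta^{-1}\in T^g$, there is an $n\in\N$ with $y_i\eta^{-1}\fM^n\subseteq\fM$ for all $i$. Choose $r_i\in R$ with $r_i-t_i\in\fM^n$. Then $y=\sum_iy_ir_i$ lies in $K\cap\eta(1+\fM)$. The elements $b'=by$ and $c'=cy^{-1}$ lie in $K\cap T=R$ and have the required properties.
\end{proof}

The next lemma is standard. Its second part is a case of Grothendieck's finiteness theorem.

\begin{lemma} \label{ext}~
\begin{enumerate}
\item For all but finitely many primes $\fQ$ of $T$ with $\depth T_{\fQ}=1$, there is a $\fP\in\Ass T$ with $\fP\subset\fQ$ and $\hgt(\fQ/\fP)=1$.
\item Suppose that $T$ has no associated prime of dimension one. Then $T^g/T$ and $R^g/R$ have finite length, $R^g$ is semilocal with completion $T^g$, and $\fM$ contains a $T^g$-regular sequence of length two. The rings $R^g$ and $T^g$ are local if and only if the punctured spectrum of $T$ is connected.
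\end{enumerate}
\end{lemma}

\begin{proof}
Write $T$ as a quotient of a complete regular local ring $B$ of dimension $d$, and put $E^i=\Ext^i_B(T,B)$. If a prime $\fq$ of $B$ lies in the support of $T$, then by the Auslander--Buchsbaum formula the largest $i$ with $E^i_{\fq}\ne0$ is $\hgt\fq-\depth T_{\fq}$.

1. Let $\depth T_{\fq}=1$ and $h=\hgt\fq$. Then $\fq$ lies in the support of $E^{h-1}$. Apart from finitely many exceptions, $\fq$ is not minimal in the support of any $E^i$. So there is a prime $\fp\subsetneq\fq$ with $E^{h-1}_{\fp}\ne0$. This forces $\hgt\fp=h-1$ and $\depth T_{\fp}=0$.

2. A non-maximal prime in the support of $E^{d-1}$ would give an associated prime of $T$ of dimension one. Hence $E^{d-1}$ has finite length, and by local duality so has $H^1_{\fM}(T)\cong T^g/T$. The claims on $R^g$ follow by faithful flatness, and the regular sequence exists because $H^0_{\fM}(T^g)=H^1_{\fM}(T^g)=0$. Being finite over $T$, the ring $T^g$ is a finite product of complete local rings. Thus it is local if and only if it has no non-trivial idempotent, that is, if and only if the punctured spectrum is connected.
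\end{proof}

\section{On the arithmetic of local domains with a given completion} \label{3}

We first treat the completions that force short factorizations.

\begin{theorem} \label{finite}
Suppose that $T$ has a non-zero associated prime of dimension one. Then $\Lambda(R)$ is finite, and it is bounded by a number that depends only on $T$.
\end{theorem}

\begin{proof}
Let $\fP$ be such a prime, and let $\nu\in T$ have annihilator $\fP$. The integral closure $V$ of the one-dimensional complete local domain $T/\fP$ is a discrete valuation domain which is finite over $T/\fP$. Let $F$ be its quotient field and $v$ its normalized valuation. Choose $f\in\N$ such that all elements of $F$ of value at least $f$ lie in $T/\fP$.

Since $\fM$ contains a regular element, we have $\mathsf q(T)/\fP\mathsf q(T)=F$. For $t\in\mathsf q(T)$, let $\bar t$ be its image in $F$, and put $v(t)=v(\bar t)$. Then $v$ is finite on $R^{\bullet}$, zero on $T^{\times}$, and positive on $\fM$. In particular,
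\begin{equation} \label{length}
\max\mathsf L(a)\le v(a)\qquad\text{for all }a\in R^{\bullet}.
\end{equation}
The ideal $\mathsf q(T)\nu$ is a vector space over $F$, so $w\nu$ is defined for every $w\in F$. We have $w\nu\in T$ if $v(w)\ge f$, and therefore $F\nu\subseteq T^g$.

Let $a\in R^{\bullet}$. We distinguish two cases.

\smallskip
\noindent
CASE 1: $\nu\in\fP$.

Then $\nu^2=0$. Hence, for every $w\in F$, the element $1+w\nu$ is a unit of $T^g$ of value zero, with inverse $1-w\nu$.

As $\nu$ is non-zero in $T_{\fP}$, there is an $e\in\N$ with $\nu\notin\fP^eT_{\fP}$. Thus the class of $\nu$ in the $T$-module $T/\fP^e$ still has annihilator $\fP$. We apply the Artin--Rees lemma to the submodule generated by this class. It yields an $h\in\N$ such that, for all $t\in T$ and $n\in\N$,
\begin{equation} \label{AR}
t\nu\in\fM^{n+h}+\fP^e\quad\Longrightarrow\quad t\in\fM^n+\fP\quad\Longrightarrow\quad v(t)\ge n.
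\end{equation}
For $j\in\N$, an element of $V$ of value at least $jf$ is a product of $j$ elements of value at least $f$. So for $t\in T$ we also have
\begin{equation} \label{deep}
v(t)\ge jf\quad\Longrightarrow\quad t\in\fM^j+\fP.
\end{equation}
Put $g=f+h+2$.

Among all decompositions $a=bc$ with $b,c\in R$, units being allowed, choose one for which $\delta=|v(b)-v(c)|$ is minimal. We may assume that $v(b)\ge v(c)$. For $i\in\{0,1,2\}$, choose $t_i\in T$ with $v(t_i)=f+i$, and set $\eta_i=1+(\bar t_i/\bar c)\nu$. Then
\[
c\eta_i^{-1}=c-t_i\nu\qquad\text{and}\qquad b\eta_i=b+s_i\nu,
\]
where $s_i\in T$ and $v(s_i)=\delta+f+i$. For $i\ne i'$ we have $v(t_i-t_{i'})\le f+1$ and $v(s_i-s_{i'})\le\delta+f+1$. By \eqref{AR}, at most one of the three elements $c\eta_i^{-1}$ lies in $\fM^g+\fP^e$, and at most one of the three elements $b\eta_i$ lies in $\fM^{\delta+g}+\fP^e$. We apply Lemma \ref{twist} with a remaining index $i$, and obtain $b',c'\in R$ such that
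\[
a=b'c',\qquad v(b')-v(c')=\delta,\qquad c'\notin\fM^g,\qquad b'\notin\fM^{\delta+g}+\fP^e.
\]
In particular, $\max\mathsf L(c')<g$.

Suppose that $b'=u_1\cdots u_n$ with atoms $u_i$ and $n>e$. If $v(u_i)<\delta$ for some $i$, then the decomposition $a=(b'/u_i)(c'u_i)$ contradicts the minimality of $\delta$, because $|\delta-2v(u_i)|<\delta$. Hence $v(u_i)\ge\delta$ for all $i$. Put $j=\max\{1,\lfloor\delta/f\rfloor\}$. Then $\delta\le2jf$, and all $u_i$ lie in $\fM^j+\fP$: this is clear for $j=1$ and follows from \eqref{deep} otherwise. Therefore
\[
b'\in(\fM^j+\fP)^n\subseteq\fM^{j(n-e)}+\fP^e.
\]
It follows that $j(n-e)<\delta+g\le j(2f+g)$, so $n<e+2f+g$. Altogether we obtain $\min\mathsf L(a)\le e+2f+2g$.

\smallskip
\noindent
CASE 2: $\nu\notin\fP$.

Then $\varepsilon=\bar\nu^{-1}\nu\in T^g$ is an idempotent with $\bar\varepsilon=1$. For $w\in F^{\times}$, put $\eta_w=1+(w-1)\varepsilon\in T^g$. We have $\eta_w\eta_{w'}=\eta_{ww'}$, so $\eta_w$ is a unit of $T^g$, and its image in $F$ is $w$. Put $g=f+v(\nu)$. If $b\in T$ satisfies $v(b)\ge g$ and $v(\bar bw)\ge g$, then
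\begin{equation} \label{inT}
b\eta_w=b+\frac{\bar bw-\bar b}{\bar\nu}\,\nu\in T.
\end{equation}
Since $\fP\ne(0)$, the element $\nu$ is a zero-divisor and lies in some $\fP'\in\Ass T$. Choose a discrete valuation $v'$ of the quotient field of $T/\fP'$ whose ring dominates $T/\fP'$, and view it as a function on $\mathsf q(T)$. It is finite on $R^{\bullet}$, zero on $T^{\times}$, and positive on $\fM$. Moreover, $v'(\eta_w)=0$ because $\nu\in\fP'$.

We show that $\min\mathsf L(a)\le2g$, and for this we may assume that $\max\mathsf L(a)\ge2g$. Then there are decompositions $a=bc$ in $R$ with $v(b)\ge g$ and $v(c)\ge g$. Choose one for which $v'(c)$ is minimal, and choose $w\in F^{\times}$ with $v(w)=g-v(b)\le0$. By \eqref{inT}, both $b\eta_w$ and $c\eta_w^{-1}$ lie in $T$. Lemma \ref{twist} gives $b',c'\in R$ with
\[
a=b'c',\qquad v(b')=g,\qquad v'(c')=v'(c).
\]
By \eqref{length} we have $\max\mathsf L(b')\le g$. If $c'=u_1\cdots u_n$ with atoms $u_i$ and $n>g$, then $a=(b'u_n)(u_1\cdots u_{n-1})$ contradicts the minimality of $v'(c)$. Thus $\max\mathsf L(c')\le g$ as well.

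\smallskip
In both cases the constants were chosen in terms of $T$ alone.
\end{proof}

In the opposite direction we show that $\Lambda(R)$ is infinite if $R$ has depth at least two. Since no localization of $R$ is assumed to be a discrete valuation domain, we need the following lemma of Bertini type.

\begin{lemma} \label{bertini}
Suppose that $\depth R\ge2$. Then there are non-zero elements $a_1,a_2,\ldots$ of $\fm$ such that the sets $P_i=\Ass(R/a_iR)$ are pairwise disjoint and of bounded size, and such that $a_i\notin\fp^2R_{\fp}$ for all $i\in\N$ and all $\fp\in P_i$.
\end{lemma}

\begin{proof}
Let $\Ass T=\{\fP_1,\ldots,\fP_s\}$ and $C_j=T/\fP_j\supseteq R$. If $x,y\in\fm$ is a regular sequence and $\fQ$ is a prime of $T$ containing $\fP_j$, $x$ and $y$, then $\hgt(\fQ/\fP_j)\ge\depth T_{\fQ}\ge2$ by \cite[Theorem 17.2]{Ma86}. Hence $x,y$ is part of a system of parameters of each of the complete local domains $C_j$.

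We claim that there are a regular sequence $x,y\in\fm$ and derivations $D_j\colon C_j\to C_j$ such that
\[
D_jx\ne0\quad\text{and}\quad D_jy=0\qquad\text{for all }j\in[1,s].
\]
Note that if $C_j$ is finite over a power series ring and the extension of quotient fields is separable, then each partial derivative extends to the quotient field of $C_j$, and a non-zero multiple of this extension maps $C_j$ into itself.

If $\Q\subseteq R$, take any regular sequence $x,y$. If $R$ has characteristic zero and residue characteristic $p>0$, take one with $y=p$. By Cohen's structure theorem, $C_j$ is finite over a power series ring $k[\![x,y,\ldots]\!]$ over a field in the first case, and over a power series ring $\mathcal O[\![x,\ldots]\!]$ over a coefficient ring in the second. In both cases a multiple of $\partial/\partial x$ will do.

Now let $R$ have characteristic $p>0$. By the Cohen--Gabber theorem (see \cite{Ku-Sh18}), every complete local domain of characteristic $p$ is finite over a power series ring over a field, with a separable extension of quotient fields. So there are non-zero derivations $D_j\colon C_j\to C_j$. They are continuous and $R$ is dense, so they are non-zero on $R$. Their kernels in $K$ are therefore proper subspaces over the infinite field $K^p$, and they do not cover $K$. We multiply an element outside all these kernels by a suitable $p$th power, and obtain $x\in\fm$ with $D_jx\ne0$ for all $j$. For $y$ we take the $p$th power of an element of $\fm$ that is regular modulo $x$. This proves the claim.

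Put $a_i=x+y^i$. A prime of $R$ or $T$ that contains two of the $a_i$ contains $x$ and $y$. Hence a prime of depth one contains at most one $a_i$, and the $P_i$ are pairwise disjoint. Every $\fp\in P_i$ is the contraction of some $\fQ\in\Ass(T/a_iT)$, and $\depth T_{\fQ}=1$. Only finitely many height-one primes of $C_j$ contain $D_jx$. By Lemma \ref{ext}.1 we may therefore discard finitely many $i$ and assume the following: for every such $\fQ$ there is a $j$ such that $\fQ/\fP_j$ is a height-one prime of $C_j$ not containing $D_jx$.

If $a_i\in\fp^2R_{\fp}$, then $a_i\in\fQ^2(C_j)_{\fQ}$, and the Leibniz rule gives $D_jx=D_ja_i\in\fQ(C_j)_{\fQ}$, a contradiction.

It remains to bound the number of minimal primes of the equidimensional ring $C_j/a_iC_j$. Let $x,y,z_1,\ldots,z_m$ be a system of parameters of $C_j$. The number in question is at most the multiplicity of $C_j/a_iC_j$ with respect to its system of parameters $y,z_1,\ldots,z_m$. This is at most the length of
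\[
C_j/(a_i,y,z_1,\ldots,z_m)=C_j/(x,y,z_1,\ldots,z_m),
\]
which does not depend on $i$.
\end{proof}

\begin{theorem} \label{infinite}
If $\depth R\ge2$, then $\Lambda(R)=\infty$.
\end{theorem}

\begin{proof}
Let $X$ be the set of primes $\fp$ with $\depth R_{\fp}=1$. Then $R=\bigcap_{\fp\in X}R_{\fp}$, and the primes in $X$ containing an element $a\in R^{\bullet}$ are those in $\Ass(R/aR)$. Let $G$ be the cokernel, written additively, of the natural map
\[
K^{\times}\to\bigoplus_{\fp\in X}K^{\times}/R_{\fp}^{\times}.
\]
Take $a_i$ and $P_i$ as in Lemma \ref{bertini}. Passing to a subsequence, we may assume that all $P_i=\{\fp_{i,1},\ldots,\fp_{i,r}\}$ have the same size $r$. For $E\subseteq[1,r]$, let $g_{i,E}\in G$ be the class of the element that has component $a_i$ at $\fp_{i,j}$ for $j\in E$ and trivial components elsewhere.

Let $I\subseteq\N$ be finite and $b=\prod_{i\in I}a_i$. At $\fp\in P_i$ with $i\in I$, the element $b$ is associated to $a_i$, which is an atom of $R_{\fp}$. At all other $\fp\in X$ it is a unit. Thus the divisors of $b$ in $R$ correspond, up to units, to the families $(E_i)_{i\in I}$ of subsets of $[1,r]$ with
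\begin{equation} \label{zerosum}
\sum_{i\in I}g_{i,E_i}=0,
\end{equation}
and divisibility corresponds to componentwise inclusion.

Passing to a subsequence again, we may assume that for each $E$ the map $i\mapsto g_{i,E}$ is either injective or constant. Let $\mathcal E$ be the set of non-empty $E$ for which it is constant, say with value $g_E$. By Dickson's lemma, the set of non-zero $(m_E)\in\N_0^{\mathcal E}$ with $\sum m_Eg_E=0$ has only finitely many minimal elements. Choose $D\in\N$ such that $\sum m_E\le D$ for all of them.

Let $n\in\N$. We choose indices $i_1<\dots<i_n$ successively so that, for every non-empty $E\notin\mathcal E$, the element $-g_{i_t,E}$ is not of the form
\[
\sum_{\tau<t}g_{i_\tau,E'_\tau}+\sum_{E'\in\mathcal E}m_{E'}g_{E'}\qquad\text{with }E'_\tau\subseteq[1,r]\text{ and }0\le m_{E'}\le n.
\]
By injectivity, only finitely many indices are excluded at each step. Put $I=\{i_1,\ldots,i_n\}$. In a family satisfying \eqref{zerosum}, all non-empty $E_i$ belong to $\mathcal E$. Indeed, otherwise the largest $t$ with $E_{i_t}\notin\mathcal E\cup\{\emptyset\}$ would contradict the choice of $i_t$.

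Suppose that the family corresponds to an atom, and for $E\in\mathcal E$ let $m_E$ be the number of $i\in I$ with $E_i=E$. Then $(m_E)$ is a minimal non-zero solution of $\sum m_Eg_E=0$, since a smaller one would give a proper non-unit divisor. So at most $D$ of the sets $E_i$ are non-empty. In a factorization of $b$, each of the $n$ indices occurs in some atom. Therefore $\min\mathsf L(b)\ge n/D$, and $D$ does not depend on $n$.
\end{proof}

Next we compare $R$ with an overring $A$ such that $A/R$ has finite length.

\begin{lemma} \label{overring}
Let $R\subseteq A\subseteq K$ be a ring that is finite over $R$, let $J$ be its Jacobson radical, and suppose that $J^k\subseteq R$ for some $k\in\N$.
\begin{enumerate}
\item If $A$ is local and factorial, then $R$ is globally tame.
\item If $A$ is local with $\Lambda(A)=\infty$, or if $J$ contains a prime element of $A$, then $\Lambda(R)=\infty$.
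\item If $A$ is not local, then $\rho_m(R)=\infty$ for some $m\in\N$.
\item Let $\fn_1\ne\fn_2$ be maximal ideals of $A$, and suppose that every $u\in A^{\bullet}$ can be written as $u=u'u''$ with $u'\in A\setminus\fn_2$ and $u''\in A\setminus\fn_1$. Then $\Lambda(R)\le2k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $J^k\subseteq\fm\subseteq J$. Hence no atom of $R$ is a product of $2k$ or more elements of $J$.

1. Each atom of $R$ has at least one and fewer than $2k$ prime factors in $A$. Suppose that an atom $u$ divides a product of more than $3k$ atoms. In $A$, it divides a subproduct of fewer than $2k$ of them, and adding $k$ further factors we get a multiple of $u$ in $R$. All factorizations of a product of at most $3k$ atoms have length at most $6k^2$. Thus $6k^2$ is a tame bound for $u$.

2. Let $A$ be local, and let $a\in A^{\bullet}$ have minimal length $n\ge k$ in $A$. Then $a\in R$, and its minimal length in $R$ is at least $n/(2k)$. If $\pi\in J$ is a prime element and $n\ge k$, then every atom of $R$ dividing $\pi^n$ is associated in $A$ to some $\pi^j$ with $j<2k$. Hence $\min\mathsf L(\pi^n)\ge n/(2k)$.

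3. Let $\fn_1\ne\fn_2$ be maximal ideals. Choose $x\in A\setminus\fn_1$ lying in all other maximal ideals, and $y\in\fn_1\setminus\fn_2$. Then $xy\in J$. Let $0\ne c\in J^k$, and choose $m\in\N$ with $c\notin\fn_i^mA_{\fn_i}$ for $i\in\{1,2\}$. For every $n\in\N$, all factorizations of $cx^{kn}$ and of $cy^{kn}$ in $R$ have length less than $m$. Their product $c^2((xy)^k)^n$ has a factorization of length at least $n$. Thus $\rho_{2m}(R)=\infty$.

4. Let $v_1,v_2$ be discrete valuations of $K$ whose rings dominate $A_{\fn_1}$ and $A_{\fn_2}$, respectively. Let $a\in R^{\bullet}$ with $\max\mathsf L(a)\ge2k$. Among all decompositions $a=bc$ with $b,c\in J^k$, choose one for which $v_1(b)+v_2(c)$ is minimal. If $u=u'u''$ is an atom of $R$, decomposed as in the hypothesis, then $v_1(u')>0=v_2(u')$ and $v_2(u'')>0=v_1(u'')$. If $u$ occurs in a factorization of $b$ of length greater than $k$, then $a=(b/u')(cu')$ contradicts minimality. If it occurs in such a factorization of $c$, then $a=(bu'')(c/u'')$ does. Hence $\min\mathsf L(a)\le2k$.
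\end{proof}

The following proposition supplies domains to which this lemma applies. It is proved by adjoining transcendental elements transfinitely, a method of Heitmann \cite{He93}. For a local ring $S$, closely related constructions are given in \cite{Ch-Lo04} and \cite{C-S-W-W12}. We need the semilocal case and give a full proof.

\begin{proposition} \label{construction}
Let $T\subseteq S\subseteq\mathsf q(T)$ be a ring such that $S/T$ has finite length.
\begin{enumerate}
\item Let $A\subseteq S$ be a semilocal domain with completion $S$ and Jacobson radical $J$. Then $R'=A\cap T$ is a local domain with completion $T$, it contains a power of $J$, and $A$ is a finite overring of $R'$.
\item There is a domain $A$ as in 1.\ such that $S^{\bullet}=A^{\bullet}S^{\times}$.
\item If $\fM$ contains an $S$-regular sequence of length two, then there is a domain $A$ as in 1.\ such that $J$ contains a prime element of $A$.
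\end{enumerate}
\end{proposition}

\begin{proof}
The ring $S$ is semilocal and complete. Let $\fJ$ be its Jacobson radical, and choose $k\in\N$ with $\fJ^k\subseteq T$.

1. Since $A/J^n=S/\fJ^n$, we have $R'/J^n=T/\fJ^n$ for all $n\ge k$. Hence $A/R'\cong S/T$ is a finite $R'$-module, and $R'$ is noetherian by the Eakin--Nagata theorem. Every maximal ideal of $R'$ lies under one of $A$, and so it contains $J^k$. Thus $R'$ is local. The ideals $J^k$ and $\fJ^k$ are primary to the maximal ideals of $R'$ and $T$, so the completion of $R'$ is $T$. As $J^k\ne(0)$, the domains $R'$ and $A$ have the same quotient field.

2.\ and 3. For 2.\ put $\pi=0$. For 3.\ let $\pi\in\fM$ be $S$-regular, and if $T$ has characteristic zero and residue characteristic $p>0$, choose it so that $\pi,p$ is an $S$-regular sequence. Let $\Sigma=\Ass_S(S/\pi S)$, and let $U$ be the complement in $S$ of the union of the primes in $\Sigma$. Then $U$ contains the non-zero elements of the prime ring, and it contains some $w\in\fM$. An element annihilated by some $u\in U$ lies in $\bigcap_{n\ge1}\pi^nS=(0)$. So $S\subseteq S_U$, and $S_U$ contains a prime field $F_0$.

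Call a subring $W\subseteq S_U$ {\it admissible} if $\pi\in W$ and each non-zero element of $W$ lies in $\pi^jW^{\times}$ for some $j\in\N_0$, where $\pi^0=1$. Then $W$ is a field if $\pi=0$, and otherwise it is a discrete valuation domain with prime element $\pi$. In both cases $W/\pi W$ embeds into the quotient field of $S/\fQ$ for every $\fQ\in\Sigma$. The localization of $F_0[\pi]$ at $(\pi)$ is admissible and countable, and the union of a chain of admissible rings is admissible.

Let $W$ be admissible, and let $z\in S$ be such that its class modulo each $\fQ\in\Sigma$ is transcendental over $W/\pi W$. Then $h(z)$ is a unit of $S_U$ for all $h\in W[X]\setminus\pi W[X]$. Inverting these elements in $W[z]$ gives an admissible ring containing $W$ and $z$.

Put $\lambda=|T/\fM|^{\aleph_0}$. This cardinal is uncountable, and $|S|\le\lambda$. Let $\Xi$ be the set of all series $\sum_{n\ge0}e_nw^n$ with coefficients in a fixed system of representatives of $T/\fM$. Two such series with different coefficient sequences differ by a unit times a power of $w$. So $|\Xi|=\lambda$, and $\Xi$ maps injectively into $S/\fQ$ for all $\fQ\in\Sigma$. Consequently, if $W$ is admissible with $|W|<\lambda$ and $(s,u)\in S\times U$, then there is a $\xi\in\Xi$ such that $z=s+u\xi$ has the transcendence property above.

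We enumerate $S\times U$ in order type $\lambda$ and adjoin one such element for each pair in turn, taking unions at limit stages. At stage $\alpha<\lambda$ the ring has at most $|\alpha|+\aleph_0<\lambda$ elements, so the process can be continued. Let $W$ be the final admissible ring, and put $A=W\cap S$. Then
\begin{equation} \label{dense}
S=A+uS\qquad\text{for all }u\in U.
\end{equation}
We have $A\cap U=A\cap W^{\times}$. For $a\in A\cap U$ this gives $aS\cap A=aA$, and so $A/aA\cong S/aS$ by \eqref{dense}. Since $\pi S_U\cap S=\pi S$, we also have $A\cap\pi W=\pi A$. Hence $\pi A$ is a prime ideal, and every non-zero element of $A$ lies in $\pi^j(A\cap U)$ for some $j\in\N_0$. A prime of $A$ other than $(0)$ and $\pi A$ therefore contains some $a\in A\cap U$, and it is finitely generated because $A/aA$ is noetherian. By Cohen's theorem, $A$ is noetherian.

For $u\in U$, equation \eqref{dense} shows that $A$ meets $u+uwS\subseteq uS^{\times}$. In particular there is an $a\in A\cap wS^{\times}$. Then $1+aA\subseteq A\cap S^{\times}=A^{\times}$, so $a$ lies in the Jacobson radical $J$ of $A$. The isomorphisms $A/a^nA\cong S/a^nS$ now show that $A$ is semilocal and that $A/J^n\cong S/\fJ^n$ for all $n$. Thus $A$ has completion $S$. If $\pi=0$, then $S^{\bullet}=U=A^{\bullet}S^{\times}$. If $\pi\ne0$, then $\pi$ is a prime element of $A$ lying in $A\cap\fJ=J$.
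\end{proof}

\begin{theorem} \label{main}
Let $T$ be the completion of a local domain of positive dimension, and let $\mathcal D(T)$ be the class of all local domains with completion $T$.
\begin{enumerate}
\item[(a)] The following conditions are equivalent:
\begin{enumerate}
\item[(1)] $\Lambda(R)<\infty$ for every $R\in\mathcal D(T)$.
\item[(2)] $\sup\{\Lambda(R)\mid R\in\mathcal D(T)\}<\infty$.
\item[(3)] $T$ has a non-zero associated prime of dimension one.
\end{enumerate}
If they hold, then every $R\in\mathcal D(T)$ is locally tame and has finite catenary degree.

\item[(b)] The following conditions are equivalent:
\begin{enumerate}
\item[(1)] Some $R\in\mathcal D(T)$ is globally tame.
\item[(2)] Some $R\in\mathcal D(T)$ has finite elasticity.
\item[(3)] Some $R\in\mathcal D(T)$ satisfies $\rho_k(R)<\infty$ for all $k\in\N$.
\item[(4)] $\Lambda(R)=\infty$ for every $R\in\mathcal D(T)$.
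\item[(5)] $T$ has no non-zero associated prime of dimension one, and its punctured spectrum is connected.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(2)\Rightarrow(1)$ in (a) and $(1)\Rightarrow(2)\Rightarrow(3)$ in (b) always hold, and the last claim of (a) follows from Lemma \ref{consequences}. We decide all the conditions in each of three exhaustive cases.

\smallskip
\noindent
CASE 1: Condition (a)(3) holds.

By Theorem \ref{finite}, all conditions in (a) hold. Hence (b)(4) fails, and so does (b)(3) by Lemma \ref{consequences}. Thus all conditions in (b) fail.

\smallskip
\noindent
CASE 2: Condition (b)(5) holds.

It suffices to prove (b)(1) and (b)(4), for then all conditions in (b) hold and all conditions in (a) fail. Let $R\in\mathcal D(T)$.

If $\dim T=1$, then $\Ass T=\{(0)\}$, so $T$ is a domain. Hence the integral closure of $R$ is a discrete valuation domain which is finite over $R$. By Lemma \ref{overring} (items 1 and 2), $R$ is globally tame and $\Lambda(R)=\infty$.

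If $\dim T\ge2$, then $T$ has no associated prime of dimension one at all. By Lemma \ref{ext}.2, the rings $R^g$ and $T^g$ are local of depth at least two, and $R^g/R$ has finite length. Theorem \ref{infinite} gives $\Lambda(R^g)=\infty$, and so $\Lambda(R)=\infty$ by Lemma \ref{overring}.2. By Heitmann's theorem, $T^g$ is the completion of a factorial local domain $A$. Then $A\cap T$ belongs to $\mathcal D(T)$ by Proposition \ref{construction}.1, and it is globally tame by Lemma \ref{overring}.1.

\smallskip
\noindent
CASE 3: Neither (a)(3) nor (b)(5) holds.

Then the punctured spectrum is disconnected. So $T$ is not a domain, and it has no associated prime of dimension one. We show that (a)(1), (b)(3) and (b)(4) fail, and with them all other conditions.

For every $R\in\mathcal D(T)$, Lemma \ref{ext}.2 shows that $R^g/R$ has finite length and that $R^g$ is not local. Thus (b)(3) fails by Lemma \ref{overring}.3.

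By Lemma \ref{ext}.2 again, all parts of Proposition \ref{construction} apply to $S=T^g$, and $S=S_1\times\dots\times S_s$ with local rings $S_i$ and $s\ge2$. If $A$ is as in Proposition \ref{construction}.3, then $\Lambda(A\cap T)=\infty$ by Lemma \ref{overring}.2. Thus (a)(1) fails.

Finally, let $A$ be as in Proposition \ref{construction}.2, and let $\fn_1,\fn_2$ be its maximal ideals corresponding to $S_1,S_2$. For $u=(u_1,\ldots,u_s)\in A^{\bullet}$, there is a $u'\in A$ that is associated in $S$ to $(u_1,1,\ldots,1)$. Then $u\in u'S\cap A=u'A$, say $u=u'u''$, and we have $u'\notin\fn_2$ and $u''\notin\fn_1$. By Lemma \ref{overring}.4, $\Lambda(A\cap T)$ is finite. Thus (b)(4) fails.
\end{proof}

A local domain is {\it unibranch} if its integral closure has only one maximal ideal. For instance, all henselian local domains are unibranch. For such domains we obtain a criterion for the individual ring.

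\begin{corollary} \label{unibranch}
If $R$ is unibranch, then the following conditions are equivalent:
\begin{enumerate}
\item $\Lambda(R)<\infty$.
\item Every ultrapower of $R$ is atomic.
\item $T$ has a non-zero associated prime of dimension one.
\end{enumerate}
\end{corollary}

\begin{proof}
Being a product of at most $n$ atoms is a first-order property, so (1) implies (2) by {\L}o{\'s}'s theorem. If $\min\mathsf L(a_n)\ge n$ for all $n\in\N$, then the class of $(a_n)$ in a non-principal ultrapower over $\N$ is a non-zero non-unit that is not a product of atoms. So (2) implies (1).

Every finite overring of $R$ is local. Hence CASE 3 in the proof of Theorem \ref{main} does not occur, and (1) and (3) are equivalent.
\end{proof}

\begin{corollary} \label{last}~
\begin{enumerate}
\item Every local domain of positive dimension has the same completion as some locally tame local domain with finite catenary degree.
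\item A two-dimensional local domain with finite elasticity (for instance, a half-factorial one) is unmixed, and hence universally catenary.
\end{enumerate}
\end{corollary}

\begin{proof}
1. By Theorem \ref{main} (b), some domain with this completion is globally tame or has finite $\Lambda$. In the second case apply Lemma \ref{consequences}.

2. By Theorem \ref{main} (b), all associated primes of the completion have dimension two, which means that the domain is unmixed. The last assertion follows from \cite[Theorem 31.6]{Ma86}.
\end{proof}

We conclude with examples for the three cases in the proof of Theorem \ref{main}. Here $k$ is any field. By Lech's theorem, each of the rings $T$ below is the completion of a local domain.

\begin{example} \label{examples}~

1. Let $T=k[\![X,Y,Z]\!]/(X^2,XY)=k[\![x,y,z]\!]$. The annihilator $\fP=(x,y)$ of $x$ has dimension one. So every $R\in\mathcal D(T)$ is a two-dimensional locally tame domain with $\Lambda(R)<\infty$ and $\mathsf c(R)<\infty$. Nevertheless, the conductor of $R$ in its integral closure is zero. Indeed, for each $n\in\N$ the proof of Lemma \ref{twist} gives an element $y_n\in K\cap(1+x/z^n)T^{\times}$. It is integral over $T$, and hence over $R$ by faithful flatness. If $c\in R$ satisfies $cy_n\in R$ for all $n$, then $cx/z^n$ lies in the nilradical $xT\cong k[\![z]\!]$ for all $n$. This forces $c\in\fP\cap R=(0)$.

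\smallskip
2. Let $S_1=k[\![X,Y,U,V]\!]/(XY-UV)$ and $S=S_1\times k[\![Z]\!]$, and let $T\subset S$ consist of the pairs whose components have the same residue in $k$. The kernel of $T\to k[\![Z]\!]$ is a non-zero minimal prime of dimension one. Take $A$ as in Proposition \ref{construction}.2 and put $R=A\cap T$. Then $\dim R=3$ and $\Lambda(R)<\infty$. The integral closure of $R$ is $A$, and $A^{\bullet}/A^{\times}\cong S_1^{\bullet}/S_1^{\times}\times\N_0$. Thus $A$ has the same class group as $S_1$, and this group is infinite.

\smallskip
3. Let $T=k+(X,Y)^2k[\![X,Y]\!]$. This domain satisfies the conditions of Theorem \ref{main} (b). Since it has dimension two and depth one, it is not the completion of a factorial domain.

\smallskip
4. Let $T=k[\![X,Y,U,V]\!]/\big((X,Y)\cap(U,V)\big)$. Both associated primes have dimension two, and the punctured spectrum is disconnected. All domains in $\mathcal D(T)$ have infinite elasticity, while $\Lambda(R)$ is finite for some of them and infinite for others. So the hypothesis of Corollary \ref{unibranch} cannot be dropped.
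\end{example}

\end{document}
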